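\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mn}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of separation of variables for compact rational $\gl(n)$
spin chains, via the Baxter equation for all twists at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

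\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ryan and Volin on separation of variables
for rational $\gl(n)$ spin chains with arbitrary finite-dimensional irreducible
representations at the sites. First, we show that their eigenvectors of the
$\bB$-operator obey the Baxter equation in each separated variable for all twists
simultaneously. This property passes from $\gl(n-1)$ to $\gl(n)$ by a Laplace
expansion. Then, we read off linear independence from the terms of lowest degree in
these equations. Finally, we solve the equations by a descending recursion, which gives
the Slater determinant wave functions and the B\"acklund form of the basis. The
same recursion provides a cyclic vector of the Bethe algebra for all non-zero twist
eigenvalues and all inhomogeneities with non-integer differences.
\end{abstract}

\section{Motivation \& results}

In Sklyanin's separation of variables (SoV) \cite{Skl1,Skl2} one solves a spin chain
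by passing to the eigenbasis of an auxiliary operator $\bB(u)$. For arbitrary rank this
operator was written down in \cite{Smirnov,GLS}. Maillet and Niccoli \cite{MN1}
proposed to generate an SoV basis with conserved charges instead. Ryan and Volin
joined the two approaches, first for rectangular representations \cite{RV1} and
then for all compact ones \cite{RV2}. Their work is reviewed in \cite{Ryan}, and we
know of no other proof of the general result.

To state it, consider a chain with Hilbert space $\cH$, highest weights
$\nu^\alpha$ and inhomogeneities $\theta_\alpha$, $\alpha=1,\dots,L$, and a
companion twist with eigenvalues $z_1,\dots,z_n$. We set $\hbar=1$ and
\begin{equation}
v^\alpha_j=\theta_\alpha+\nu^\alpha_j\,,\qquad \hat v^\alpha_j=v^\alpha_j-j+1\,.
\end{equation}
By a \emph{pattern} we mean an $L$-tuple of Gelfand--Tsetlin (GT) patterns, that is,
integers $\lambda^\alpha_{rj}$, $1\le j\le r\le n$, with
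$\lambda^\alpha_{nj}=\nu^\alpha_j$ and
$\lambda^\alpha_{r+1,j}\ge\lambda^\alpha_{rj}\ge\lambda^\alpha_{r+1,j+1}$. There are
$\dim\cH$ patterns. Each one is encoded by Young diagrams $\bar\mu^\alpha_k$, or by
coordinates $x=(x^\alpha_{kj})$, where
\begin{equation}\label{coords}
\bar\mu^\alpha_{kj}=\lambda^\alpha_{n-k+j-1,\,j}-\nu^\alpha_{k+1}\,,\qquad
x^\alpha_{kj}=v^\alpha_{k+1}+\bar\mu^\alpha_{kj}-j+1\,,\qquad 1\le j\le k\le n-1\,.
\end{equation}

\paragraph{Theorem \cite{RV2}.} There are covectors $\bra x$, labelled by patterns
and independent of $z_1,\dots,z_n$, with the following properties.
\begin{itemize}
\item[(A)] They form a basis of $\cH^*$, and
\begin{equation}\label{A}
\bra x\,\bB(u)=\prod_{\alpha,k,j}(u-x^\alpha_{kj})\,\bra x\,.
\end{equation}
\item[(B)] They are generated from the lowest-weight covector $\bra0$ by
B\"acklund-transformed transfer matrices, and also by ratios of ordinary ones:
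\begin{equation}\label{B}
\bra x=\bra0\prod_{\alpha,k}\T^{(k)}_{\bar\mu^\alpha_k}(v^\alpha_{k+1})\,,\qquad
\bra x=\bra0\prod_{\alpha,k}
\frac{\T_{F^\alpha_k+\bar\mu^\alpha_k}(v^\alpha_n)}{\T_{F^\alpha_k}(v^\alpha_n)}\,.
\end{equation}
Here $F^\alpha_k$ is any diagram inside $\bar\nu^\alpha=(\nu^\alpha_j-\nu^\alpha_n)_j$
whose first $k$ rows have length $\bar\nu^\alpha_{k+1}$, and diagrams are added row by row.
\item[(C)] If $\ket\Psi$ is an eigenvector of the Bethe algebra with twisted Baxter
polynomials $\hat q_i$, then
\begin{equation}\label{C}
\prod_{\alpha,k}\ \det_{1\le i,j\le k}\hat q_i(x^\alpha_{kj})
=C_\Psi\,\frac{\langle x|\Psi\rangle}{\prod_{\alpha,k,j}\gamma(x^\alpha_{kj})}\,.
\end{equation}
The non-zero numbers $\gamma$, given in \eqref{gamma}, rescale the basis, and the
constant $C_\Psi$ normalises $\ket\Psi$.
\item[(D)] The Bethe algebra has a cyclic covector. It is therefore a maximal
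commutative subalgebra of $\mathrm{End}(\cH)$.
\end{itemize}

Most of the work in \cite{RV2} lies in three steps. The Yangian GT basis is rebuilt
from composite raising operators and recognised as a limit of $\bra x$. Sums over
tableaux of quantum eigenvalues are analysed to match the two expressions in
\eqref{B}. Lastly, the action of the ratios in \eqref{B} is followed through
$\bar\nu^\alpha$, one rectangle at a time, to match it with the lower-rank transfer
matrices that define $\bra x$.

We replace all three steps by one statement: $\bra x$ obeys the Baxter equation in
each coordinate $x^\alpha_{kj}$. The covector does not depend on the twist, while
the equation is affine in the $n$ elementary symmetric polynomials of the $z_i$. So
there are really $n+1$ equations, and this larger system can be proved by induction on
$n$. Linear independence follows from its terms of lowest degree, and (B), (C), (D)
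follow because its solution is unique.

We keep from \cite{RV1,RV2} the companion twist, admissible covectors, the
recursive definition of $\bra x$, the route to \eqref{A} through an exchange relation, and
the idea of comparing with GT eigenvalues. Everything we need about these is proved
below, including the exchange relation, which \cite{RV2} imports from \cite{RV1}.
The expansion of transfer matrices in twist characters is due to Gromov, Primi and Ryan
\cite{GPR}, who used it to compute form factors. Fixing a wave function by the Baxter
equation on a finite range is the classical $\gl(2)$ argument \cite{Skl1,MN2}. Our
inputs are the standard facts on quantum minors and fusion listed in
Section~\ref{sec:chain}. The Yangian GT basis is not among them.

\paragraph{Assumptions}
Throughout, $\theta_\alpha-\theta_\beta\notin\ZZ$ for $\alpha\ne\beta$, and
$z_i\neq0$. Parts (A) and (D) need nothing else. In particular, the auxiliary twist
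parameters $w_i$, which are generic in \cite{RV2}, may be any non-zero numbers.
In statements involving Q-operators the $z_i$ are distinct, and we take the
analytic form of these operators from the literature, as \cite{RV2} does.

We prove \eqref{B} with denominators cleared, for all such parameters. The
denominators $\T_{F}$ are generically invertible, see Appendix~\ref{app}.
Invertibility of the B\"acklund denominators is assumed in
\cite[Section~5.2]{RV2}, and it implies $C_\Psi\ne0$. Without that assumption
\eqref{C} still holds, and $C_\Psi\neq0$ can always be achieved by renumbering the
$\hat q_i$ at each site.

\paragraph{Structure of the paper}
Section~\ref{sec:chain} fixes conventions. Section~\ref{sec:B} defines $\bra x$ and
proves \eqref{A}. Section~\ref{sec:baxter} derives the Baxter equations and the basis
property. Section~\ref{sec:sov} solves the equations and proves (B), (C), (D),
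except for the second formula in \eqref{B}, which is treated in Appendix~\ref{app}.

\section{Spin chain \& Bethe algebra}\label{sec:chain}

\subsection{Quantum minors}
Let $\pi^\nu$ be the irreducible representation of $\gl(n)$ with highest weight
$\nu$. The Lax and monodromy matrices are
\begin{equation}
\cL^\nu_{ij}(u)=u\,\delta_{ij}-\pi^\nu(E_{ji})\,,\qquad
T(u)=\cL^{\nu^L}(u-\theta_L)\cdots\cL^{\nu^1}(u-\theta_1)\,.
\end{equation}
They obey the RTT relation with $R(u)=u-P$, where $P$ is the permutation. They are
$\GL(n)$-invariant, so a conjugation in the auxiliary space can be undone by a change of
basis in $\cH$.

We recall some properties of the quantum minors $T\mn IJ(u)$ from
\cite[Chapter~1]{Molev}. They are antisymmetric in the rows $I=(i_1,\dots,i_a)$ and
in the columns $J=(j_1,\dots,j_a)$. The empty minor is $1$, and the expansions along the
first column and the first row read
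\begin{align}
T\mn IJ(u)&=\sum_l(-1)^{l-1}\,T_{i_lj_1}(u)\,T\mn{I\setminus i_l}{J\setminus j_1}(u-1)
\label{col}\\
&=\sum_l(-1)^{l-1}\,T\mn{I\setminus i_1}{J\setminus j_l}(u-1)\,T_{i_1j_l}(u)\,.
\label{row}
\end{align}
If $X,Y$ are two solutions of the RTT relation whose entries commute with each
other, the Cauchy--Binet formula $(XY)\mn IK=\sum_JX\mn IJ\,Y\mn JK$ holds. Sums
over multi-indices always run over increasing ones. The polynomial
$\GT_r(u)=T\mn{1\dots r}{1\dots r}(u)$ is monic of degree $rL$, and for $r=n$ it is
the scalar
\begin{equation}\label{qdet}
\GT_n(u+n-1)=\prod_{\alpha}\prod_{j=1}^n(u-\hat v^\alpha_j)\,.
\end{equation}

\subsection{Fusion}
Let $\xi$ be a Young diagram with $m$ boxes and at most $n$ rows, and let $\rho$ be the
corresponding polynomial representation of $n\times n$ matrices on a space $W$. Each
standard tableau of shape $\xi$, with contents $c_1=0,c_2,\dots,c_m$, gives an
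equivariant surjection $\varpi:(\CC^n)^{\otimes m}\to W$. These maps span
$\mathrm{Hom}_{\GL(n)}((\CC^n)^{\otimes m},W)$. There is a fused monodromy matrix
$T_\xi(v)\in\mathrm{End}(W\otimes\cH)$, the same for all tableaux, such that
\begin{gather}
T_\xi(v)\,\varpi=\varpi\,T_1(v+c_1)\cdots T_m(v+c_m)\,,\label{fusion}\\
\sum_l\cL^\xi_{il}(u-v)\,T_{lj}(u)\;T_\xi(v)
=T_\xi(v)\sum_lT_{il}(u)\,\cL^\xi_{lj}(u-v)\,,\label{RTT}
\end{gather}
see \cite[Chapter~6]{Molev} and \cite[\S\S3.3, 3.6]{Ok}. In \eqref{fusion} the
subscripts label the copies of $\CC^n$, and in \eqref{RTT} the entries of $\cL^\xi$ act on
$W$. For a single column, $T_\xi$ is the matrix of quantum minors.

For a twist $G$, the transfer matrices $\T_\xi(v)=\tr_W\,T_\xi(v)\rho(G)$ commute
and generate the Bethe algebra $\cA$. Write $\T_a$ for a column with $a$ boxes. For
$x-y\in\ZZ$ let $H(y,x)=\T_{(x-y)}(y)$ be the transfer matrix of a single row, with
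$H(y,x)=0$ if $x<y$. The Cherednik--Bazhanov--Reshetikhin identities
\cite{Cherednik,BR,LM} state that
\begin{gather}
\T_\xi(v)=\det_{1\le i,j\le k}H(v+1-i,\ v+\xi_j-j+1)\quad
\text{if $\xi$ has at most $k$ rows},\label{CBR}\\
\sum_{a=0}^n(-1)^aH(y,u+1-a)\,\T_a(u)=\delta_{y,u+1}\,.\label{wronski}
\end{gather}
The \emph{Baxter equation} for a function $f$ is
\begin{equation}\label{baxter}
\cD f(u):=\sum_{a=0}^n(-1)^af(u+1-a)\,\T_a(u)=0\,.
\end{equation}

\subsection{Twist \& $\bB$-operator}
Let $\chi_p$ be the elementary symmetric polynomials in the $z_i$. The companion twist is
\begin{equation}\label{twist}
G=N+\sum_{p=1}^n(-1)^{p-1}\chi_pE_{1p}\,,\qquad N=\sum_{j=1}^{n-1}E_{j+1,j}\,.
\end{equation}
The modified twist of \cite{RV2} is its conjugate by
$\mathrm{diag}(1,w_1,w_1w_2,\dots)$. By $\GL(n)$-invariance this changes only the
basis of $\cH$ and the normalisations of $\bB$ and $\bra x$, so we put $w_i=1$.

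The operator $\T_a$ is the sum of the principal $a\times a$ minors of $TG$. Each
$Ge_j$ equals $Ne_j$ plus a multiple of $e_1$, and $e_1$ can occur only once among
the columns of a minor. Hence, as in \cite{GPR},
\begin{equation}\label{P}
\T_a=P_{a,0}+\sum_{p=1}^n(-1)^{p-1}\chi_pP_{a,p}\,,\qquad
P_{a,0}=\sum_{|J|=a}T\mn J{J+1}\,,\quad
P_{a,p}=\sum_{|J|=a-1}T\mn{p,\,J}{1,\,J+1}\,,
\end{equation}
where $J\subset\{1,\dots,n-1\}$. In this frame the $\bB$-operator is
\begin{equation}\label{Bop}
\bB(u)=\sum_{J_1,\dots,J_{n-1}}T\mn{J_1}{1}(u)\;T\mn{J_2}{1,\,J_1+1}(u+1)\cdots
T\mn{J_{n-1}}{1,\,J_{n-2}+1}(u+n-2)\,,
\end{equation}
with $J_k\subset\{1,\dots,n-1\}$ and $|J_k|=k$. For $n=1$ we set $\bB=1$.

\section{Eigenvectors of the $\bB$-operator}\label{sec:B}

\subsection{Embedding}
Let $\cV\subset\cH^*$ consist of the covectors on which $E_{11}$ takes its lowest
value $\nu^\alpha_n$ at every site $\alpha$. On $\cV$ every Lax entry $\cL_{j1}$ with
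$j>1$ acts by zero. Therefore, for $\bra\phi\in\cV$,
\begin{equation}\label{first}
\bra\phi T_{j1}(u)=\delta_{j1}\,\kappa(u)\bra\phi\,,\qquad
\kappa(u)=\prod_\alpha(u-v^\alpha_n)\,.
\end{equation}
For the same reason, the index $1$ drops out of the matrix product that defines
$T'_{ij}:=T_{i+1,j+1}$. By the branching rule, $\cV$ with the monodromy $T'$ is then the
space of covectors of the $\gl(n-1)$ chain with weights
$(\nu^\alpha_1,\dots,\nu^\alpha_{n-1})$. Primes will refer to this chain.

By \eqref{col} and \eqref{first}, a minor that contains column $1$ but not row $1$
annihilates $\cV$, while
\begin{equation}\label{strip}
\bra\phi T\mn{1,\,I}{1,\,J}(u)=\kappa(u)\,\bra\phi T\mn IJ(u-1)\,,\qquad 1\notin I\,.
\end{equation}
Applying this to the factors of \eqref{Bop} from left to right gives
\begin{equation}\label{Brestr}
\bra\phi\bB(u)=\prod_{j=1}^{n-1}\kappa(u+j-1)\ \bra\phi\bB'(u)\,,\qquad\bra\phi\in\cV\,.
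\end{equation}

\subsection{Admissible covectors}
A covector $\bra\phi$ is called \emph{admissible at $v$} if $\bra\phi T_{j1}(v)=0$ for
all $j$. By \eqref{first}, all elements of $\cV$ are admissible at
$v^1_n,\dots,v^L_n$. Let $\Pi=\rho(\mathrm{diag}(0,1,\dots,1))$ be the projector of $W$
onto the subspace $E_{11}=0$. It satisfies
\begin{equation}\label{Pi}
\Pi\,\cL^\xi_{j1}(u)=\delta_{j1}\,u\,\Pi\,,\qquad \Pi\,\rho(G)=\rho(N)\,.
\end{equation}
We need three properties of a covector $\bra\phi$ admissible at $v$.

\medskip\noindent
(a) \emph{One has $\bra\phi T_\xi(v)=\bra\phi T_\xi(v)\Pi$. Hence
$\bra\phi\T_\xi(v)=\bra\phi\tr_WT_\xi(v)\rho(N)$ does not depend on the $z_i$.}

Since $c_1=0$, \eqref{fusion} shows that $\bra\phi T_\xi(v)$ kills
$\varpi(e_1\otimes\cdots)$. By linearity this holds for every equivariant map
$\varpi$. Composing $\varpi$ with a permutation, we may put $e_1$ in any slot, and the
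resulting vectors span $\ker\Pi$.

\medskip\noindent
(b) \emph{If $\bra\phi$ is also admissible at $u\ne v$, then $\bra\phi\T_\xi(v)$ is
admissible at $u$.}

Apply \eqref{RTT} with $j=1$ to $\bra\phi$. The left side vanishes. By (a) and
\eqref{Pi} the right side is $(u-v)\bra\phi T_\xi(v)T_{i1}(u)$.

\medskip\noindent
(c) \emph{The covector $\bra\phi T\mn I{1,\,K}(y)$ is admissible at $v$ for all $I,K,y$.}

Take \eqref{RTT} for a single column, with $j=1$ and with $(u,v)$ replaced by $(v,y)$.
Apply it to $\bra\phi$ and to $e_1\wedge e_K\in W$. On this vector
$\cL^\xi_{l1}(v-y)$ acts as $\delta_{l1}(v-y-1)$, so
$(v-y-1)\bra\phi T\mn I{1,\,K}(y)T_{i1}(v)=0$. This is a polynomial identity in $y$, and
the first factor can be cancelled.

\subsection{Exchange relation}
We claim that, for $\bra\phi$ admissible at $v$,
\begin{equation}\label{exchange}
\bra\phi\T_\xi(v)\,\bB(u)=\prod_{j=1}^n\frac{u-v-\xi_j+j-1}{u-v+j-1}\
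\bra\phi\bB(u)\,\T_\xi(v)\,.
\end{equation}
This relation was found in \cite{RV1}. We prove it by moving the transfer matrix
through $\bB$ one minor at a time.

Put $M=GT$, $M_\xi=\rho(G)T_\xi(v)$ and $\cL(y)=\cL^\xi(y-v)$. By $\GL(n)$-invariance,
\eqref{RTT} holds with $M$ in place of $T$. It says that $M_\xi$ intertwines the entries of
$\cL M$ and $M\cL$, so it also intertwines their minors:
\begin{equation}\label{RTTminor}
M_\xi\sum_JM\mn IJ(y)\,\cL\mn JK(y)=\sum_J\cL\mn IJ(y)\,M\mn JK(y)\,M_\xi\,.
\end{equation}
Define $\omega_\varnothing=1$ and $\omega_I=\sum_{|J|=m}\omega_J\,M\mn I{1,\,J}(u+m)$ for
$|I|=m+1$. Since $Ge_j\equiv Ne_j$ modulo $e_1$, the Cauchy--Binet formula gives
\begin{equation}\label{omegaB}
\omega_{1\dots n}=\det G\cdot\bB(u)\,\GT_n(u+n-1)\,.
\end{equation}
We show by induction on $m=|I|$ that
\begin{equation}\label{telescope}
\prod_{j=1}^{m}(u-v+j-1)\ \bra\phi\T_\xi(v)\,\omega_I
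=\sum_{|K|=m}\bra\phi\omega_K\,\tr_W\Big(M_\xi\,\cL\mn IK(u+m-1)\Big)\,.
\end{equation}
The case $m=0$ is the definition of $\T_\xi$. For the step, let $|I|=m+1$ and $y=u+m$. Take
\eqref{telescope} for a set $J$ of size $m$, multiply it on the right by
$(y-v)M\mn I{1,\,J}(y)$, and sum over $J$. The left side becomes the left side for $I$.
On the right, $\bra\phi\omega_K$ is admissible by (c), so by (a) we may insert $\Pi$ after
$M_\xi$. By \eqref{Pi}, the rule \eqref{strip} applies to $\Pi$ and $\cL$, and gives
\[
(y-v)\,\Pi\sum_{|J|=m}M\mn I{1,\,J}(y)\,\cL\mn JK(y-1)
=\Pi\sum_{|J|=m+1}M\mn IJ(y)\,\cL\mn J{1,\,K}(y)\,.
\]
Now remove $\Pi$ and use \eqref{RTTminor}. The sum over $K$ turns
$\omega_KM\mn J{1,\,K}(y)$ into $\omega_J$, and we are left with
$\sum_J\bra\phi\omega_J\tr_W(\cL\mn IJ(y)M_\xi)$. Cyclicity of the trace completes the step.

For $m=n$ the minor of $\cL$ is the scalar $\prod_j(u-v-\xi_j+j-1)$, by \eqref{qdet} for
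one site. Cancelling the scalars in \eqref{omegaB} gives \eqref{exchange}.

\subsection{The covectors}
A \emph{configuration} is any array $x=(x^\alpha_{kj})$, $1\le j\le k\le n-1$, with
$x^\alpha_{kj}\in\theta_\alpha+\ZZ$. Points of $\theta_\alpha+\ZZ$ are ordered like
integers. We call $x^\alpha_k=(x^\alpha_{k1},\dots,x^\alpha_{kk})$ a \emph{diagonal}, and
write $x'$ for the part of $x$ with $k\le n-2$.

For $n=1$ the space $\cH^*$ is spanned by one covector $\bra0$. For $n>1$ let
$\bra{x'}\in\cV$ be the covector of the $\gl(n-1)$ chain, and define
\begin{equation}\label{def}
\boxed{\ \bra x=\bra{x'}\prod_{\alpha=1}^L\ \det_{1\le i,j\le n-1}
H(v^\alpha_n+1-i,\ x^\alpha_{n-1,j})\ }\,.
\end{equation}
This is antisymmetric in each diagonal. Each determinant is either zero or, after
sorting the diagonal and using \eqref{CBR}, equal to $\pm\T_\xi(v^\alpha_n)$ for some
$\xi$. For a pattern it equals $\T_{\bar\mu^\alpha_{n-1}}(v^\alpha_n)$, so $\bra x$ is the
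covector called $\bra{\Lambda^{\bB}}$ in \cite{RV2}. The lowest pattern $x^0$, with all
$\bar\mu^\alpha_k$ empty, gives $\bra0$.

By (b), each transfer matrix in \eqref{def} acts on a covector admissible at its
argument. By (a) and induction, \emph{$\bra x$ does not depend on the twist eigenvalues}.

The eigenvalue \eqref{A} also follows by induction. By \eqref{Brestr}, $\bra{x'}$ is an
eigenvector of $\bB(u)$, and the zeros of its eigenvalue are the entries of $x'$ and the points
$v^\alpha_n-j+1$, $j\le n-1$. By \eqref{exchange}, the $\alpha$-th factor in \eqref{def}
moves the zero $v^\alpha_n-j+1$ to $x^\alpha_{n-1,j}$.

\section{Baxter equations \& completeness}\label{sec:baxter}

\subsection{All twists at once}
For $p=0,\dots,n$ let $\cD_p$ be the operator \eqref{baxter} with $\T_a$ replaced by
$P_{a,p}$, so that $\cD=\cD_0+\sum_{p\ge1}(-1)^{p-1}\chi_p\cD_p$. Let $f(t)$ be $\bra x$
viewed as a function of one coordinate $t=x^\alpha_{kj}$, the others being fixed. The central
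statement of this paper is
\begin{equation}\label{main}
\boxed{\ \cD_pf(u)=0\quad\text{for }p=0,\dots,n\text{ and }
u\in\theta_\alpha+\ZZ,\ \ u\ge\hat v^\alpha_{k+1}+n-1\ }\,.
\end{equation}
As $f$ does not depend on the twist, it is enough to prove $\cD f(u)=0$ for every twist
\eqref{twist}. Moreover, for each twist we may compute \eqref{def} with that same twist.
The determinants then commute with the coefficients of $\cD$.

If $k=n-1$, the range in \eqref{main} is $u\ge v^\alpha_n$. There each function
$t\mapsto H(v^\alpha_n+1-i,t)$ solves the Baxter equation by \eqref{wronski}. Expanding the
determinant along its $j$-th column gives the claim.

If $k<n-1$, it suffices to prove the claim for the $\cV$-valued function
$g(t)=\bra{x'}$. On $\cV$ we have
\begin{equation}\label{laplace}
\begin{aligned}
P_{a,1}(u)&=\kappa(u)\,P'_{a-1,0}(u-1)\,,\\
P_{a,p}(u)&=-\kappa(u)\,P'_{a-1,p-1}(u-1)\,,\qquad p\ge2\,,\\
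P_{a,0}(u)&=P'_{a,0}(u)+P'_{a-1,0}(u-1)\,T_{12}(u)
-\sum_{p=1}^{n-2}P'_{a-1,p}(u-1)\,T_{1,p+2}(u)\,,
\end{aligned}
\end{equation}
where $P'_{a,p}=0$ unless $0\le a\le n-1$. The first two lines are \eqref{strip} applied
to \eqref{P}. In the second line only the sets $J\ni1$ contribute, and the sign comes from
exchanging the rows $p$ and $1$. In the third line, the sets $J\not\ni1$ give $P'_{a,0}$,
and the other minors are expanded along row $1$ by \eqref{row}. In that expansion
$T_{12}(u)$ multiplies $\sum_KT\mn K{K+1}(u-1)$ and $T_{1,p+2}(u)$ multiplies
$-\sum_KT\mn{p+1,\,K}{2,\,K+1}(u-1)$, with $K\subset\{2,\dots,n-1\}$.

By \eqref{laplace}, every $\cD_pg(u)$ is a sum of the covectors $\cD'_0g(u)$ and
$\cD'_{p'}g(u-1)$, multiplied on the right by operators. All of these vanish by induction on
$n$, because $u-1\ge\hat v^\alpha_{k+1}+n-2$. This proves \eqref{main}.

\subsection{Terms of lowest degree}
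Grade $\cH^*$ by the eigenvalues of the global Cartan element
$-\sum_i\binom i2E_{ii}$, shifted so that $\bra0$ has degree $0$. Then $T_{ij}$ raises the
degree by $\binom j2-\binom i2$. In particular $T_{i,i+1}$ raises it by $i$. We write
$s_+=\max(s,0)$, and start with three lower bounds.

First, all homogeneous components of $\bra x$ have degree at least
\begin{equation}\label{d}
d(x)=\sum_{\alpha,k,j}(n-k+j-1)\,\bar\mu^\alpha_{kj}
=\text{const}+\sum_{\alpha,k}\Big((n-k)\sum_jx^\alpha_{kj}
+\sum_{i<j}\min(x^\alpha_{ki},x^\alpha_{kj})\Big)\,.
\end{equation}
The first expression applies to decreasing diagonals, with $\bar\mu$ related to $x$ as in
\eqref{coords}. The second extends it symmetrically to all configurations. To see the
bound, unroll \eqref{def}. By (a), the diagonal $x^\alpha_k$ contributes the transfer matrix of
shape $\bar\mu^\alpha_k$ and twist $N$ for the block of $T$ with indices $n-k,\dots,n$. The part
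of this trace coming from a weight $\beta$ of $W$ has degree $\sum_j(n-k+j-1)\beta_j$. This
is smallest at the highest weight $\beta=\bar\mu^\alpha_k$.

Second, let $x$ be a pattern, fix a coordinate $x^\alpha_{kj}$, and put $r=n-k+j-1$, so that
this coordinate encodes $\lambda^\alpha_{rj}$. Let $x^{(s)}$ be obtained by adding $s$ to it. If
the order within the diagonal is kept, $d$ changes by $rs$. Overtaking the $t$-th
neighbour, which lies at distance at least $t$, reduces this by at most $(|s|-t)_+$. Hence
\begin{equation}\label{shift}
d(x^{(s)})\ge d(x)+rs-\tbinom{|s|}2\,.
\end{equation}

Third, for $p\ge1$ the term $J$ of $P_{a,p}$ vanishes unless $p\notin J$, and it has degree
$\sum_{i\in J}i-\binom p2$. So all terms of $P_{a,p}$ have degree at least
\begin{equation}\label{degP}
\tbinom a2-\tbinom p2+(a-p)_+\,.
\end{equation}
For $a=p$ the part of degree $0$ is $(-1)^{p-1}\GT_p$.

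Now take \eqref{main} at $u_*=x^\alpha_{kj}+r-1=\theta_\alpha+\lambda^\alpha_{rj}+r-j$. This
point is in the allowed range, because $\lambda^\alpha_{rj}\ge\nu^\alpha_{k+1}$. The equation reads
\begin{equation}\label{atustar}
\sum_a(-1)^a\,\bra{x^{(r-a)}}\,P_{a,p}(u_*)=0\,.
\end{equation}
Add \eqref{shift} and \eqref{degP}, and use
$rs-\binom{|s|}2+\binom{r-s}2=\binom r2+s_+$. The $a$-th term of \eqref{atustar} then has
degree at least
\begin{equation}\label{total}
d(x)+\tbinom r2-\tbinom p2+(r-a)_++(a-p)_+\,.
\end{equation}
So only the terms with $r\le a\le p$ contribute in degree $d(x)+\binom r2-\binom p2$. Let
$\bra x_\circ$ be the component of $\bra x$ of degree $d(x)$.

\paragraph{The choice $p=r$.} One term contributes, and $\bra x_\circ\GT_r(u_*)=0$. For
fixed $r$, the points $u_*$ with $\alpha=1,\dots,L$ and $j=1,\dots,r$ are distinct. Since $\GT_r$ is
monic of degree $rL$,
\begin{equation}\label{GT}
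\bra x_\circ\GT_r(u)=\prod_{\alpha=1}^L\prod_{j=1}^r
(u-\theta_\alpha-\lambda^\alpha_{rj}-r+j)\ \bra x_\circ\,.
\end{equation}
By \eqref{qdet} this also holds for $r=n$. These are the familiar GT eigenvalues
\cite{MolevGT}.

\paragraph{The choice $p=r+1$.} Suppose that $x^{(-1)}$ is also a pattern. Two terms
contribute, and
\begin{equation}\label{lower}
\bra x_\circ\,T\mn{1\,\dots\,r-1,\ r+1}{1\,\dots\,r-1,\ r}(u_*)
=-\bra{x^{(-1)}}_\circ\,\GT_{r+1}(u_*)\,.
\end{equation}
By \eqref{GT}, the operator on the right acts by a number, and this number is not zero.
Indeed, the factors from the sites $\beta\ne\alpha$ are not integers. The factors from site
$\alpha$ are $\lambda^\alpha_{rj}-\lambda^\alpha_{r+1,i}+i-j-1$. They are negative for $i\le j$,
and positive for $i>j$ because $\lambda^\alpha_{rj}>\lambda^\alpha_{r+1,j+1}$.

Every pattern other than $x^0$ can be lowered to another pattern: at some site, remove a box
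from the last row of the non-empty $\bar\mu^\alpha_k$ with the largest $k$. So \eqref{lower} gives
$\bra x_\circ\ne0$ for all patterns, by induction on $d(x)$.

The eigenvalues \eqref{GT} determine the pattern, so the $\bra x_\circ$ are linearly
independent. Then so are the $\bra x$, as one sees by taking the lowest degree in a linear
relation. There are $\dim\cH$ of them, and (A) is proved.

\section{Separation of variables}\label{sec:sov}

\subsection{Solving the Baxter equations}
Fix a site $\alpha$ and suppress its label. Let $t\in\theta_\alpha+\ZZ$. By \eqref{qdet}, the
coefficient of $f(t)$ in $\cD f(t+n-1)$ is the number
$(-1)^n\chi_n\prod_{\beta,j}(t-\hat v^\beta_j)$. So the Baxter equation expresses $f(t)$ through
$f(t+1),\dots,f(t+n)$, unless $t$ is one of the points $\hat v_1>\dots>\hat v_n$.

Define $Y_l(t)\in\cA$, $l=1,\dots,n$, by $Y_l(t)=0$ for $t>\hat v_1$, by
$Y_l(\hat v_j)=\delta_{lj}$, and by this descending recursion at all other points. Let $f$ take values
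in any right $\cA$-module. Suppose that $f(t)=0$ for large $t$, and that $\cD f(t+n-1)=0$ for all
$t>\hat v_{k+1}$, where $\hat v_{n+1}=-\infty$. Then
\begin{equation}\label{unique}
f(t)=\sum_{l=1}^kf(\hat v_l)\,Y_l(t)\qquad\text{for }t>\hat v_{k+1}\,.
\end{equation}
Indeed, the two sides agree for large $t$ and at $\hat v_1,\dots,\hat v_k$, and they obey the same
recursion at the remaining points. If an antisymmetric function of $k$ variables has these
properties in each variable, applying \eqref{unique} $k$ times gives
\begin{equation}\label{slater}
f(t_1,\dots,t_k)=f(\hat v_1,\dots,\hat v_k)\,\Delta_k(t_1,\dots,t_k)\,,\qquad
\Delta_k=\det_{1\le l,j\le k}Y_l(t_j)\,,
\end{equation}
for $t_1,\dots,t_k>\hat v_{k+1}$. The $k$-th diagonal of any pattern lies in this range.

This applies to $\bra x$ as a function of each diagonal. The Baxter equation is \eqref{main}.
When one coordinate is large $\bra x$ vanishes, because $d(x)$ exceeds all degrees in $\cH^*$. Let
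$\bra{\rm top}$ be the covector of the highest pattern, $x^\alpha_{kj}=\hat v^\alpha_j$. Then for
every pattern
\begin{equation}\label{top}
\boxed{\ \bra x=\bra{\rm top}\prod_{\alpha=1}^L\prod_{k=1}^{n-1}\Delta^\alpha_k(x^\alpha_k)\,,
\qquad\Delta^\alpha_k(x^\alpha_k)\in\cA\ }\,.
\end{equation}
By (A), $\bra{\rm top}$ is therefore cyclic for $\cA$. If an operator $X$ commutes with $\cA$,
choose $A\in\cA$ with $\bra{\rm top}X=\bra{\rm top}A$. Then $X-A$ kills
$\bra{\rm top}\cA=\cH^*$, so $X\in\cA$. This proves (D). It also follows that
$\langle{\rm top}|\Psi\rangle\ne0$ for every eigenvector $\ket\Psi$ of $\cA$.

\subsection{B\"acklund flow \& wave functions}
For distinct $z_i$, the Q-operators $\Q_1,\dots,\Q_n$ commute with each other and with $\cA$, and
they solve the Baxter equation. They have the form \cite{FLMS}
\begin{equation}
\Q_i(u)=\hat{\mathbf q}_i(u)\prod_\beta\Gamma(u-v^\beta_1)\,,
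\end{equation}
where $\hat{\mathbf q}_i$ is $z_i^u$ times a polynomial, and its eigenvalues $\hat q_i$ are not
identically zero. The B\"acklund-transformed transfer matrices \cite{KLWZ} are
\begin{equation}\label{backlund}
\T^{(k)}_\xi(u)=\frac{\det_{1\le i,j\le k}\Q_i(u+\xi_j-j+1)}{\det_{1\le i,j\le k}\Q_i(u-j+1)}\,.
\end{equation}
For $t\in\theta_\alpha+\ZZ$ put
\begin{equation}\label{gamma}
\gamma(t)=\operatorname*{Res}_{u=t}\prod_\beta\Gamma(u-v^\beta_1)\,,\qquad
S^\alpha_k(t_1,\dots,t_k)=\det_{1\le i,j\le k}\gamma(t_j)\,\hat{\mathbf q}_i(t_j)\,.
\end{equation}
The number $\gamma(t)$ vanishes for $t>v^\alpha_1$. It is non-zero for $t\le v^\alpha_1$, and so at
all coordinates of patterns. The poles are simple and the Baxter equation has polynomial
coefficients, so the residues $\gamma(t)\hat{\mathbf q}_i(t)$ solve it as well. Thus
\eqref{slater} applies to $S^\alpha_k$. Comparing with \eqref{top}, we obtain for any two
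patterns $x$ and $y$
\begin{equation}\label{cross}
\boxed{\ \bra x\prod_{\alpha,k}S^\alpha_k(y^\alpha_k)=\bra y\prod_{\alpha,k}S^\alpha_k(x^\alpha_k)\ }\,.
\end{equation}

Take first $y=x^0$. For $\xi=\bar\mu^\alpha_k$, the numerator and denominator of \eqref{backlund}
have poles of order at most $k$ at $u=v^\alpha_{k+1}$. The coefficients of order $k$ are
$S^\alpha_k(x^\alpha_k)$ and $S^\alpha_k(y^\alpha_k)$. The latter is, up to a non-zero number, the
nested Baxter polynomial $\mathbf q_{1\dots k}(v^\alpha_{k+1})$ that \cite{RV2} assumes to be
invertible. Dividing \eqref{cross} by these operators gives the first formula in \eqref{B}.

Next take for $y$ the highest pattern and pair \eqref{cross} with $\ket\Psi$. This gives \eqref{C}, with
\begin{equation}
C_\Psi=\frac1{\langle{\rm top}|\Psi\rangle}\prod_{\alpha,k}\
\det_{1\le i,j\le k}\gamma(\hat v^\alpha_j)\,\hat q_i(\hat v^\alpha_j)\,.
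\end{equation}
If the B\"acklund denominators do not vanish on $\ket\Psi$, the left side of \eqref{C} is non-zero at
$x=x^0$, and so $C_\Psi\ne0$.

In general, the $n\times n$ matrix $\hat q_i(\hat v^\alpha_j)$ is invertible for each $\alpha$.
Otherwise, by \eqref{unique} with $k=n$, a non-trivial combination of the $\hat q_i$ would vanish at all
$t\le v^\alpha_1$, which is impossible for distinct $z_i$. The rows of an invertible matrix can be
ordered so that all its leading minors are non-zero. Our derivation allows a separate numbering of
the $\hat q_i$ at each site, and these numberings give $C_\Psi\ne0$.

\section{Outlook}
Formula \eqref{top} contains neither Q-operators nor inverses of operators. It holds for
coinciding twist eigenvalues, and also at the special twists where $\bra0$ is not cyclic
(see Appendix~\ref{app} for an example). Ilin, Mashanova-Golikova and Rybnikov \cite{IMR} conjectured
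that Bethe subalgebras and all their limits have a cyclic vector in every tame Yangian module, and
proved this for generic inhomogeneities. Part (D) covers tensor products of evaluation modules
with a regular twist. It would be interesting to extend \eqref{main} to skew representations and to the
limit subalgebras.

\appendix
\section{Ratios of transfer matrices}\label{app}

Fix $\alpha$ and $k$, and let $F=F^\alpha_k$. Consider
\[
R(t_1,\dots,t_k)=\det_{1\le i,j\le n-1}H(v^\alpha_n+1-i,\,t_j)\,,\qquad
t_j=v^\alpha_n+F_j-j+1\ \text{ for }j>k\,.
\]
By \eqref{CBR}, $R(x^\alpha_k)=\T_{F+\bar\mu^\alpha_k}(v^\alpha_n)$. The function $R$ is antisymmetric, and by
\eqref{wronski} it solves the Baxter equation in each variable for $u\ge v^\alpha_n$.

It also vanishes for large arguments, because $H(y,t)=0$ whenever $y\le v^\alpha_n$ and
$t>v^\alpha_1$. To see this, put $s=t-y$. By \eqref{fusion}, $T_{(s)}(y)$ is a product of one-site
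factors. The matrix element of the $\alpha$-th factor between $(e_1^*)^{\otimes s}$ and
$e_1^{\otimes s}$ is $\prod_{i=0}^{s-1}(y+i-\theta_\alpha-\pi^{\nu^\alpha}(E_{11}))$. It is zero,
since the eigenvalues of $E_{11}$ are integers between $\nu^\alpha_n$ and $\nu^\alpha_1$. By
$\GL(n)$-invariance the same holds between $\eta^{\otimes s}$ and $\zeta^{\otimes s}$ for any covector
$\eta$ and vector $\zeta$ with $\eta(\zeta)\ne0$. Such pairs are dense, so the whole factor vanishes.

Hence \eqref{slater} applies to $R$, and \eqref{cross} holds with $R$ in place of $S$. With $x^0$ as
the second pattern, this is the second formula in \eqref{B} with denominators cleared.

For generic invertibility of the denominators we reduce to one site, as in \cite{RV2}. The determinant
of $\T_F(v^\alpha_n)$ is a polynomial in the $\theta_\beta$ and in the entries of the twist, invariant under
conjugation of the twist. So it is enough to show that it is not identically zero for the identity
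twist. When $\theta_\beta\to\infty$ for all $\beta\neq\alpha$, the leading coefficient of
$\T_F(v^\alpha_n)$ is, up to sign, the quantum immanant of shape $F$ in the representation
$\bar\nu^\alpha$. This is the scalar $s^*_F(\bar\nu^\alpha)$ \cite[eq.~(2.2)]{Ok}. It is a positive
multiple of the number of standard tableaux of shape $\bar\nu^\alpha/F$ \cite{OO}, and so is not zero.

Some restriction on the parameters in \eqref{B} is unavoidable. Take $n=3$, $L=1$, $\theta=0$ and
$\nu=(2,1,0)$. For $x=x^0$ the product in \eqref{top} contains $Y_1(1)=\T_2(3)/\T_3(3)$. In the frame
where the twist is diagonal, $\T_2(3)$ acts on the plane of weight $(1,1,1)$ as
$2\sum_{i<j}z_iz_j\Pi_{ij}$. Here $\Pi_{ij}$ projects onto the singlet of the $\mathfrak{sl}(2)$ with
indices $i,j$. These three lines meet at angles $\pi/3$, so the determinant is $3\chi_1\chi_3$. Thus
$\bra0$ is not cyclic when $z_1+z_2+z_3=0$, whereas $\bra{\rm top}$ still is.

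\begin{thebibliography}{99}

\bibitem{Skl1} E.~K.~Sklyanin, ``Quantum inverse scattering method. Selected topics,''
hep-th/9211111.

\bibitem{Skl2} E.~K.~Sklyanin, ``Separation of variables in the quantum integrable models
related to the Yangian $Y[sl(3)]$,'' J.~Math.~Sci.\ \textbf{80} (1996) 1861, hep-th/9212076.

\bibitem{Smirnov} F.~A.~Smirnov, ``Separation of variables for quantum integrable models
related to $U_q(\widehat{sl}_N)$,'' math-ph/0109013.

\bibitem{GLS} N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, ``New construction of eigenstates and
separation of variables for $SU(N)$ quantum spin chains,'' JHEP \textbf{09} (2017) 111,
arXiv:1610.08032.

\bibitem{MN1} J.~M.~Maillet and G.~Niccoli, ``On quantum separation of variables,''
J.~Math.~Phys.\ \textbf{59} (2018) 091417, arXiv:1807.11572.

\bibitem{RV1} P.~Ryan and D.~Volin, ``Separated variables and wave functions for rational
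$\gl(N)$ spin chains in the companion twist frame,'' J.~Math.~Phys.\ \textbf{60} (2019) 032701,
arXiv:1810.10996.

\bibitem{RV2} P.~Ryan and D.~Volin, ``Separation of variables for rational $\gl(n)$ spin chains
in any compact representation, via fusion, embedding morphism and B\"acklund flow,''
Commun.~Math.~Phys.\ \textbf{383} (2021) 311, arXiv:2002.12341.

\bibitem{Ryan} P.~Ryan, ``Integrable systems, separation of variables and the Yang--Baxter
equation,'' arXiv:2201.12057.

\bibitem{GPR} N.~Gromov, N.~Primi and P.~Ryan, ``Form-factors and complete basis of observables
via separation of variables for higher rank spin chains,'' arXiv:2202.01591.

\bibitem{MN2} J.~M.~Maillet and G.~Niccoli, ``On quantum separation of variables beyond
fundamental representations,'' arXiv:1903.06618.

\bibitem{Molev} A.~Molev, \emph{Yangians and classical Lie algebras}, Mathematical Surveys and
Monographs 143, AMS, 2007.

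\bibitem{Ok} A.~Okounkov, ``Quantum immanants and higher Capelli identities,''
Transform.~Groups \textbf{1} (1996) 99, q-alg/9602028.

\bibitem{Cherednik} I.~Cherednik, ``An analogue of the character formula for Hecke algebras,''
Funct.~Anal.~Appl.\ \textbf{21} (1987) 172.

\bibitem{BR} V.~Bazhanov and N.~Reshetikhin, ``Restricted solid-on-solid models connected with
simply laced algebras and conformal field theory,'' J.~Phys.~A \textbf{23} (1990) 1477.

\bibitem{LM} K.~Lu and E.~Mukhin, ``Jacobi--Trudi identity and Drinfeld functor for super
Yangian,'' arXiv:2007.15573.

\bibitem{MolevGT} A.~Molev, ``Gelfand--Tsetlin basis for representations of Yangians,''
Lett.~Math.~Phys.\ \textbf{30} (1994) 53.

\bibitem{FLMS} R.~Frassek, T.~{\L}ukowski, C.~Meneghelli and M.~Staudacher, ``Baxter operators and
Hamiltonians for `nearly all' integrable closed $\gl(n)$ spin chains,'' Nucl.~Phys.~B
\textbf{874} (2013) 620, arXiv:1112.3600.

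\bibitem{KLWZ} I.~Krichever, O.~Lipan, P.~Wiegmann and A.~Zabrodin, ``Quantum integrable systems and
elliptic solutions of classical discrete nonlinear equations,'' Commun.~Math.~Phys.\ \textbf{188}
(1997) 267, hep-th/9604080.

\bibitem{IMR} A.~Ilin, I.~Mashanova-Golikova and L.~Rybnikov, ``Spectra of Bethe subalgebras of
$Y(\gl_n)$ in tame representations,'' arXiv:2109.03170.

\bibitem{OO} A.~Okounkov and G.~Olshanski, ``Shifted Schur functions,''
St.~Petersburg Math.~J.\ \textbf{9} (1998) 239.

\end{thebibliography}
\end{document}
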